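\documentclass[prb,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Friction, arrest and diffusion of magnetic polarons\\ in two-dimensional quantum antiferromagnets at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum gas microscopes can follow a single hole as it spreads through a two-dimensional antiferromagnet. At $T=0$ the hole ends up as a ballistically moving magnetic polaron. Simulations at $T>0$ reach a few exchange times on narrow cylinders and leave the fate of this motion open. Here we determine it for the $t$-$J$ model on the infinite square lattice, using effective field theory to leading order in $T/J$ and without expanding in $t/J$. Thermal magnons exert a drag force proportional to $T^4$, which we obtain for any stable polaron momentum. The three known stages of hole motion are therefore followed by two more. At times of order $J^3/T^4$ the hole distance reaches a plateau, and at times of order $J^4/T^5$ diffusion takes over. The diffusion tensor does not depend on the polaron mass. Its eigenvalues are at most $(120/\pi^3)\rho_s^2c^2/T^3$, where $\rho_s$ is the spin stiffness and $c$ the magnon velocity. This bound contains no property of the hole.
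\end{abstract}

\maketitle

\section{Introduction}

The motion of one hole in a square-lattice antiferromagnet is the elementary problem behind the physics of doped Mott insulators \cite{Lee}. In the ground state the hole forms a magnetic polaron, whose bandwidth is set by the exchange coupling $J$ and whose band minima lie at $(\pm\pi/2,\pm\pi/2)$ \cite{Kane,Martinez,Brunner,Mishchenko}. Quantum gas microscopy (QGM) has made its formation and spreading observable in real space \cite{Ji}.

At $T=0$ the spreading has three stages, the last of which is ballistic motion with a velocity of order $J$ \cite{Bohrdt,Nielsen}. Bohrdt \emph{et al.}\ expected this to give way to diffusion at $T>0$, on a time scale set by the inverse temperature \cite{Bohrdt}. Guthardt \emph{et al.}\ simulated the finite-temperature problem on an $18\times4$ cylinder up to times $\tau\simeq7/J$ \cite{Guthardt}. They found that the three stages persist, but that the late-time velocity is no longer proportional to $J$ for $T\ge0.5J$. They suggested scattering on thermal excitations as a cause of the slowdown. Other work treats short-time hole--magnon dynamics \cite{Shen}, the mobility on small clusters \cite{Jaklic}, diffusion on ladders at high temperature \cite{Yang}, and the limit $J=0$ \cite{Carlstrom,Xiao}. To our knowledge, the long-time behavior of the infinite lattice at $0<T\ll J$ has not been determined.

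A separate line of work, going back to Landau and Khalatnikov, computes the friction on a slow particle from its scattering of thermal Goldstone modes \cite{LK,Baym,Neto}. It has been applied to quantum Hall ferromagnets \cite{Green} and to the superfluid--Mott transition \cite{Punk}. We use the same strategy. The coupling of a hole to soft magnons is due to Shraiman and Siggia \cite{SS}, and was made systematic near the band minima by Br\"ugger \emph{et al.}\ \cite{Brugger}. Because a quench populates the band far from its minima, we need this coupling at general momentum.

Here we derive the drag force on the polaron and solve for the resulting hole density. The late-time dynamics is governed by the friction coefficient
\begin{equation}
\eta=\frac{\pi^3}{120}\,\frac{T^4}{\rho_s^2c^2}.
\label{eq:eta}
\end{equation}
First, the mean Manhattan distance takes the scaling form $r(\tau)=R(\eta\tau)/\eta$ with a bounded function $R$. The ballistic stage thus ends at a time proportional to $T^{-4}$, and a plateau follows. Second, the hole eventually diffuses, with
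\begin{equation}
D_\parallel=\frac{T/\eta}{1+g+\frac38g^2},\qquad
D_\perp=\frac{T/\eta}{1+\frac18g^2}
\label{eq:D}
\end{equation}
along and across the diagonal through its band minimum. All dependence on $t/J$ is contained in one ground-state number $g\ge0$.

These are asymptotic results for $T/J\to0$. They rest on the zero-temperature properties listed in Sec.~\ref{sec:model} and on effective-field-theory power counting, and are not mathematically rigorous theorems about the lattice model.

Section~\ref{sec:model} introduces the model and its low-energy description. Section~\ref{sec:dyn} derives the scattering amplitude and the dynamics, and compares them with numerics and experiment. Section~\ref{sec:sum} concludes.

\section{Model and low-energy theory}
\label{sec:model}

We consider the $t$-$J$ model on the infinite square lattice,
\begin{align}
\hat H={}&-t\sum_{\langle\mathbf{ij}\rangle,\sigma}\hat{\mathcal P}\big(\hat c^\dagger_{\mathbf i\sigma}\hat c_{\mathbf j\sigma}+\mathrm{h.c.}\big)\hat{\mathcal P}\nonumber\\
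&+J\sum_{\langle\mathbf{ij}\rangle}\Big(\hat{\mathbf S}_{\mathbf i}\cdot\hat{\mathbf S}_{\mathbf j}-\tfrac14\hat n_{\mathbf i}\hat n_{\mathbf j}\Big),
\end{align}
where $\hat{\mathcal P}$ excludes double occupancy. We set $\hbar$, $k_B$ and the lattice constant to one. At time $\tau=0$ one fermion is removed from the origin of the half-filled thermal state. From the hole density $n^h(\mathbf x,\tau)$ we form
\begin{equation}
r=\sum_{\mathbf x}\|\mathbf x\|_1\,n^h,\qquad d_{\rm rms}^2=\sum_{\mathbf x}|\mathbf x|^2n^h ,
\end{equation}
with $\|\mathbf x\|_1=|x|+|y|$.

We take the following properties at $T=0$ as input.

(a) The undoped ground state has N\'eel order. Its long-wavelength theory is the O(3) nonlinear sigma model \cite{CHN}, with $\rho_s\simeq0.1808J$ and $c\simeq1.6585J$ \cite{Jiang}.

(b) The lowest one-hole states form a quasiparticle band with $S^z=\pm\frac12$. Its dispersion $\epsilon(\mathbf k)$ has nondegenerate critical points, and its only local minima in the magnetic Brillouin zone are $\mathbf K=(\pi/2,\pm\pi/2)$. This is the picture established numerically at the couplings of interest \cite{Martinez,Brunner,Mishchenko}. The quench ends in one such polaron, with some momentum density $P(\mathbf k)$, plus outgoing magnons.

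(c) The momenta visited by the polaron lie in a compact region where it cannot emit magnons and where $\mathbf v=\nabla\epsilon$ satisfies $|\mathbf v|<c$. The accidental decoupling defined in Eq.~\eqref{eq:decouple} does not occur there.

Equation~\eqref{eq:D} involves only the vicinity of $\mathbf K$, where (c) will turn out to hold automatically.

Describe the local N\'eel direction by the rotation $U=\exp(-i\bm\theta\cdot\bm\sigma/2)$ of the $z$ axis, with $\bm\theta=(\theta_x,\theta_y,0)$. For $\Phi=(\theta_x+i\theta_y)/\sqrt2$ and $\chi=\rho_s/c^2$, the quadratic Lagrangian is $\chi(|\partial_\tau\Phi|^2-c^2|\nabla\Phi|^2)$. In an area $L^2$,
\begin{equation}
\Phi=\sum_{\mathbf q}N_{\mathbf q}\big(\alpha_{\mathbf q}e^{i\mathbf q\cdot\mathbf x-i\omega\tau}+\beta^\dagger_{\mathbf q}e^{-i\mathbf q\cdot\mathbf x+i\omega\tau}\big),
\label{eq:modes}
\end{equation}
where $\omega=c|\mathbf q|$ and $N_{\mathbf q}=(2\chi\omega L^2)^{-1/2}$. The two magnon species $\alpha$ and $\beta$ carry opposite spin.

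We quantize the polaron spin along the local N\'eel axis. By spin-rotation invariance, the polaron then couples to $U$ only through
\begin{equation}
-iU^\dagger\partial_\mu U=a_\mu\sigma^z+W_\mu\sigma^-+W_\mu^*\sigma^+ ,
\end{equation}
where $\partial_\mu=(\partial_\tau,\nabla)$ and $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$. Expanding $U$ to second order gives
\begin{equation}
W_\mu=-\frac{\partial_\mu\Phi}{\sqrt2},\qquad
a_\mu=-\frac i4\big(\Phi^*\partial_\mu\Phi-\Phi\,\partial_\mu\Phi^*\big).
\label{eq:Wa}
\end{equation}

The replacement $U\to Ue^{i\gamma(\mathbf x,\tau)\sigma^z}$ leaves the N\'eel vector unchanged. It shifts $a_\mu$ by $\partial_\mu\gamma$ and multiplies $W_\mu$ by a phase. The most general covariant polaron Hamiltonian with at most one derivative of $U$ is therefore
\begin{equation}
H_p=\epsilon(\mathbf k+\mathbf a\sigma^z)+a_0\sigma^z+\big[\lambda^\mu(\mathbf k)W_\mu\sigma^-+\mathrm{h.c.}\big].
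\label{eq:Hp}
\end{equation}
Both spin states have the same $\epsilon$, because a one-site translation combined with a spin flip exchanges them. The functions $\epsilon$ and $\lambda^\mu=(\lambda^0,\bm\lambda)$ are the fully dressed ones and contain all the string physics. The coupling to $a_\mu$ has no free coefficient.

At a band minimum, lattice symmetry requires (App.~\ref{app:sym})
\begin{equation}
\lambda^0(\mathbf K)=0,\qquad \bm\lambda(\mathbf K)=\Lambda\,\mathbf K/|\mathbf K| ,
\label{eq:valley}
\end{equation}
in agreement with Ref.~\cite{Brugger}. We define
\begin{equation}
g=|\Lambda|^2/c^2 .
\end{equation}
By Eq.~\eqref{eq:Hp}, a static twist of the N\'eel vector with small pitch $Q$ along $\mathbf K$ splits the polaron doublet by $|\Lambda|Q$. This fixes $g$ in terms of ground-state energies.

\section{Real time dynamics}
\label{sec:dyn}

\subsection{Background}

At $T=0$ the hole (i) expands with a velocity of order $t$, (ii) becomes dressed, and (iii) travels as a polaron \cite{Bohrdt,Nielsen}. In stage (iii),
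\begin{equation}
r\simeq v_0\tau,\qquad v_0=\int d^2k\,P(\mathbf k)\,\|\mathbf v(\mathbf k)\|_1 .
\end{equation}
The first two stages take a time that stays finite as $T\to0$, so thermal magnons do not affect them at leading order. They supply the initial condition for what follows: a polaron near the origin with momentum density $P$.

For a soft magnon with direction $\mathbf e=\mathbf q/|\mathbf q|$, introduce the Doppler factor and the frequency seen by the polaron,
\begin{equation}
\kappa=1-\mathbf v\cdot\mathbf e/c,\qquad \Omega=\omega-\mathbf v\cdot\mathbf q=\kappa\omega .
\end{equation}
Since $0<\kappa<2$, we have $\Omega>0$. Energy conservation thus forbids pure absorption and pure emission of soft magnons. The leading thermal process is the scattering $\mathbf q\to\mathbf q'$ with $\Omega=\Omega'$. Primes refer to the outgoing magnon.

\subsection{Scattering on thermal magnons}

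Consider an $\alpha$ magnon. There is no cubic magnon vertex, so only two terms of Eq.~\eqref{eq:Hp} contribute.

The first is the contact term $(a_0+\mathbf v\cdot\mathbf a)\sigma^z$. By Eqs.~\eqref{eq:modes} and \eqref{eq:Wa}, its matrix element is
\begin{equation}
-\tfrac14(\Omega+\Omega')NN'\sigma^z=-\tfrac12\Omega NN'\sigma^z .
\label{eq:contact}
\end{equation}

The second is the one-magnon vertex, taken to second order. Absorption has amplitude $i\Omega wN\sigma^-/\sqrt2$ and emission has amplitude $-i\Omega w'^*N'\sigma^+/\sqrt2$, where
\begin{equation}
w=\frac{\lambda^0-\bm\lambda\cdot\mathbf e/c}{\kappa}.
\end{equation}
The energy denominator is $\Omega$ if absorption comes first and $-\Omega$ if emission comes first. The two orderings add up to
\begin{equation}
\frac{\Omega^2ww'^*NN'}{2}\,\frac{\sigma^+\sigma^--\sigma^-\sigma^+}{\Omega}
=\tfrac12\Omega\,ww'^*NN'\sigma^z .
\label{eq:born}
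\end{equation}

Adding Eqs.~\eqref{eq:contact} and \eqref{eq:born} and using $\Omega=\sqrt{\kappa\kappa'\omega\omega'}$, we find
\begin{equation}
\mathcal M_\alpha=-\frac{\sqrt{\kappa\kappa'}}{4\chi L^2}\,\big(1-ww'^*\big)\,\sigma^z .
\label{eq:amp}
\end{equation}
For a $\beta$ magnon the contact term changes sign, $\sigma^+$ and $\sigma^-$ are interchanged, and $w\to w^*$. Hence $\mathcal M_\beta=-\mathcal M_\alpha^*$. Conservation of $S^z$ forbids $\alpha\leftrightarrow\beta$. Equation~\eqref{eq:amp} is the analog of the low-energy pion--nucleon amplitude \cite{Weinberg}.

The amplitude vanishes for all directions if and only if $w$ is a constant of modulus one, that is,
\begin{equation}
\lambda^\mu=e^{i\delta}(1,\mathbf v).
\label{eq:decouple}
\end{equation}
This checks the relative sign and weight of the two terms. A particle that does not interact with the spins at all has $\lambda^\mu=(1,\mathbf v)$ in the local frame, and it must not scatter. For the polaron, Eq.~\eqref{eq:decouple} imposes at least three real conditions on two momentum components, so generically it has no solution. Near $\mathbf K$ it is excluded by Eq.~\eqref{eq:valley}.

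Let $n(\omega)$ be the Bose function and $S=|1-ww'^*|^2$. Summed over both species, the golden-rule rate is
\begin{equation}
d\Gamma=4\pi\frac{\kappa\kappa'S}{16\chi^2}\,\delta(\Omega-\Omega')\,n(1+n')\,\frac{d^2q\,d^2q'}{(2\pi)^4},
\end{equation}
independently of the polaron spin. With $d^2q=\Omega\,d\Omega\,d\phi/(c\kappa)^2$, where $\phi$ is the angle of $\mathbf e$, this becomes
\begin{equation}
d\Gamma=\frac{\Omega^2d\Omega}{16\pi\rho_s^2}\,\frac{S}{\kappa\kappa'}\,
n\Big(\frac\Omega\kappa\Big)\Big[1+n\Big(\frac\Omega{\kappa'}\Big)\Big]\frac{d\phi\,d\phi'}{(2\pi)^2}.
\label{eq:rate}
\end{equation}
Each collision changes the polaron momentum by
\begin{equation}
\Delta\mathbf k=\frac\Omega c\Big(\frac{\mathbf e}\kappa-\frac{\mathbf e'}{\kappa'}\Big).
\label{eq:kick}
\end{equation}

The mean force is $\mathbf F=\int d\Gamma\,\Delta\mathbf k$. Under $\phi\leftrightarrow\phi'$, $S$ is even and $\Delta\mathbf k$ is odd, so $n(1+n')$ may be replaced by $(n-n')/2$. Using $\int_0^\infty d\Omega\,\Omega^3n(\Omega/\kappa)=\pi^4\kappa^4T^4/15$, we obtain
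\begin{equation}
\mathbf F=-\eta\,\mathbf u(\mathbf k),\quad
\mathbf u=\frac c4\Big\langle S\,\frac{\kappa'^4-\kappa^4}{\kappa\kappa'}\Big(\frac{\mathbf e}\kappa-\frac{\mathbf e'}{\kappa'}\Big)\Big\rangle .
\label{eq:force}
\end{equation}
The brackets average over $\phi$ and $\phi'$, and $\eta$ is given by Eq.~\eqref{eq:eta}. The field $\mathbf u$ does not depend on $T$. We have not expanded in $|\mathbf v|/c$.

The force always lowers the polaron energy. Substituting $\mathbf v\cdot\mathbf e=c(1-\kappa)$ gives
\begin{equation}
\mathbf v\cdot\mathbf u=\frac{c^2}4\Big\langle S\,(\kappa-\kappa')^2\,\frac{(\kappa+\kappa')(\kappa^2+\kappa'^2)}{(\kappa\kappa')^2}\Big\rangle .
\end{equation}
The fraction is at least $4/\sqrt{\kappa\kappa'}>2$. In terms of the matrix
\begin{equation}
G_{ij}=\big\langle S\,(e_i-e_i')(e_j-e_j')\big\rangle
\label{eq:G}
\end{equation}
we therefore have
\begin{equation}
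\mathbf v\cdot\mathbf u\ \ge\ \tfrac12\,\mathbf v\cdot G\mathbf v\ \ge\ b_1|\mathbf v|^2 .
\label{eq:diss}
\end{equation}
The constant $b_1$ is positive by (c), because $G$ is continuous in $\mathbf k$ and positive definite unless $S\equiv0$.

For small $\mathbf v$ one has $\kappa'^4-\kappa^4\simeq4\,\mathbf v\cdot(\mathbf e-\mathbf e')/c$. Equation~\eqref{eq:force} then reduces to
\begin{equation}
\mathbf F=-\eta\,G\mathbf v .
\label{eq:linear}
\end{equation}

\subsection{Varying temperature}

By Eq.~\eqref{eq:rate}, collisions occur at a rate of order $T^3/\rho_s^2$. Each lasts a time of order $1/T$, so they are well separated and $\mathbf k$ follows a Markov jump process. Between collisions, $\dot{\mathbf x}=\mathbf v(\mathbf k)$.

Introduce the rescaled variables $s=\eta\tau$ and $\mathbf y=\eta\mathbf x$. Per unit $s$ there are $O(1/T)$ kicks, each of size $O(T)$. Their sum has mean $-\mathbf u$ and variance $O(T)$. As $T\to0$, the law of large numbers for jump processes \cite{Kurtz} makes the motion deterministic on any finite interval of $s$:
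\begin{equation}
\frac{d\mathbf k}{ds}=-\mathbf u(\mathbf k),\qquad \frac{d\mathbf y}{ds}=\mathbf v(\mathbf k).
\label{eq:flow}
\end{equation}
Let $\mathbf y(s;\mathbf k_0)$ be the solution that starts from $\mathbf k_0$ and $\mathbf y=0$. Then
\begin{equation}
r(\tau)\simeq\frac{R(\eta\tau)}{\eta},\quad
R(s)=\!\int\! d^2k_0\,P(\mathbf k_0)\|\mathbf y(s;\mathbf k_0)\|_1 .
\label{eq:scaling}
\end{equation}
Curves at different temperatures thus collapse when $T^4r$ is plotted against $T^4\tau$. For small $s$, $R=v_0s+O(s^2)$, which is stage (iii).

We now show that $R$ saturates. By Eq.~\eqref{eq:diss}, $-d\epsilon/ds\ge b_1|\mathbf v|^2$. Let $\delta_c(\epsilon)$ be the distance from $\epsilon$ to the nearest of the finitely many critical values of the band. Near a nondegenerate critical point, $|\mathbf v|$ grows linearly with the distance from that point, while $\delta_c$ grows at most quadratically. Elsewhere $|\mathbf v|$ is bounded below. Hence $|\mathbf v|\ge b_2\sqrt{\delta_c(\epsilon)}$ for some $b_2>0$, and
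\begin{equation}
\int_0^\infty\!|\mathbf v|\,ds\le\int\frac{|d\epsilon|}{b_1|\mathbf v|}
\le\frac1{b_1b_2}\int_{\rm band}\frac{d\epsilon}{\sqrt{\delta_c(\epsilon)}}<\infty .
\end{equation}

Every trajectory therefore has an endpoint $\mathbf y_\infty(\mathbf k_0)$, bounded uniformly in $\mathbf k_0$, and $R(\infty)$ is finite. Since $|\mathbf u|\le\mathrm{const}\cdot|\mathbf v|$, the momentum also converges, necessarily to a critical point. By Eq.~\eqref{eq:linear} and $G>0$, saddles and maxima of $\epsilon$ are unstable hyperbolic fixed points of the flow. Almost every trajectory thus ends at a minimum $\mathbf K$.

This is a fourth stage of the motion. After a time $\tau_1\sim M/(\eta G)$, where $M\sim1/J$ is the polaron mass, the polaron has lost its excess energy and the hole distance levels off at
\begin{equation}
r\simeq R(\infty)/\eta\ \propto\ T^{-4}.
\end{equation}

\subsection{Hole density across the system}

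Near $\mathbf K$ the fluctuations of the force become important. The thermal momentum $\sqrt{MT}$ is much larger than a single kick $T/c$, so the jump process reduces to a Langevin equation. Setting $\kappa=\kappa'=1$ in Eqs.~\eqref{eq:rate} and \eqref{eq:kick}, and using $\int_0^\infty d\Omega\,\Omega^4n(1+n)=4\pi^4T^5/15$, we find
\begin{equation}
\int d\Gamma\,\Delta k_i\Delta k_j=\frac{\pi^3T^5}{60\rho_s^2c^2}G_{ij}=2T\eta\,G_{ij}.
\end{equation}
Together with Eq.~\eqref{eq:linear}, this satisfies the fluctuation--dissipation relation. The Langevin equation is
\begin{equation}
\dot{\mathbf k}=-\eta G\dot{\mathbf x}+\bm\zeta,\quad
\overline{\zeta_i(\tau)\zeta_j(\tau')}=2T\eta G_{ij}\delta(\tau-\tau').
\end{equation}
Integrating from a time $\tau_0$ gives
\begin{equation}
\mathbf x(\tau)-\mathbf x(\tau_0)=(\eta G)^{-1}\Big[\mathbf k(\tau_0)-\mathbf k(\tau)+\!\int_{\tau_0}^\tau\!\bm\zeta\,d\tau'\Big].
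\label{eq:int}
\end{equation}
The momentum terms stay bounded. The noise term is Gaussian with covariance $2D(\tau-\tau_0)$, where
\begin{equation}
D=(T/\eta)\,G^{-1}.
\label{eq:DG}
\end{equation}
The polaron mass has dropped out.

To evaluate $G$, measure $\phi$ from $\mathbf K$. Equation~\eqref{eq:valley} gives $S=(1-g\cos\phi\cos\phi')^2$. We insert this in Eq.~\eqref{eq:G} and use $\langle\cos^2\phi\rangle=\frac12$, $\langle\cos^4\phi\rangle=\frac38$ and $\langle\cos^2\phi\sin^2\phi\rangle=\frac18$. The off-diagonal element vanishes, and
\begin{align}
G_\parallel&=\langle S(\cos\phi-\cos\phi')^2\rangle=1+g+\tfrac38g^2,\nonumber\\
G_\perp&=\langle S(\sin\phi-\sin\phi')^2\rangle=1+\tfrac18g^2 .
\end{align}
With Eq.~\eqref{eq:DG}, this establishes Eq.~\eqref{eq:D}.

For $\tau\gg\tau_1$ the coarse-grained hole density is the arrested profile, broadened by diffusion:
\begin{equation}
n^h(\mathbf x,\tau)\simeq\int d^2k_0\,P(\mathbf k_0)\,
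\frac{e^{-\mathbf z\cdot D^{-1}\mathbf z/4\tau}}{4\pi\tau\sqrt{D_\parallel D_\perp}} .
\end{equation}
Here $\mathbf z=\mathbf x-\mathbf y_\infty(\mathbf k_0)/\eta$, and $D$ belongs to the minimum reached from $\mathbf k_0$. For $\mathbf k_0$ close to $\mathbf K$, Eq.~\eqref{eq:int} gives $\mathbf y_\infty=G^{-1}(\mathbf k_0-\mathbf K)$. The arrested cloud is thus a real-space image of the momentum distribution left by the quench. Its second moment is
\begin{equation}
d_{\rm rms}^2\simeq\frac1{\eta^2}\int d^2k_0\,P\,|\mathbf y_\infty|^2+2(D_\parallel+D_\perp)\tau .
\label{eq:msd}
\end{equation}

The second term overtakes the first at $\tau_2\propto1/(\eta T)$. Since $\tau_2/\tau_1\sim J/T$, the plateau is parametrically long. Up to numerical factors, the late stages are:
\begin{center}
\begin{tabular}{lll}
\hline
Stage & Time window & Distance $r$\\
\hline
(iii) ballistic & $1/J\ll\tau\ll J^3/T^4$ & $J\tau$\\
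(iv) arrested & $J^3/T^4\ll\tau\ll J^4/T^5$ & $(J/T)^4$\\
(v) diffusive & $J^4/T^5\ll\tau$ & $\sqrt{J^4\tau/T^3}$\\
\hline
\end{tabular}
\end{center}
Transitions between the two minima are thermally activated. At exponentially long times they make the diffusion isotropic, which leaves the slope in Eq.~\eqref{eq:msd} unchanged.

\subsection{Varying the coupling ratio}

The ratio $t/J$ enters $D$ only through $g$. Since $G_\parallel\ge G_\perp\ge1$, we have, to leading order in $T$,
\begin{equation}
D_\parallel\le D_\perp\le\frac{120}{\pi^3}\frac{\rho_s^2c^2}{T^3}\simeq0.35\,\frac{J^4}{T^3}
\label{eq:bound}
\end{equation}
at every coupling for which (b) holds. No choice of $t/J$ can keep the polaron ballistic, because gauge invariance fixes the contact term and Eq.~\eqref{eq:valley} prevents its cancellation. The bound is reached for $g\to0$.

The anisotropy is also bounded without reference to $g$:
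\begin{equation}
1\le D_\perp/D_\parallel\le2+\sqrt3 .
\end{equation}
The upper bound follows from the identity $(2+\sqrt3)G_\perp-G_\parallel=\frac{\sqrt3-1}8(g-2-2\sqrt3)^2$.

At early times the dependence on $J$ can be found exactly, at any temperature (App.~\ref{app:short}):
\begin{equation}
d_{\rm rms}^2=4t^2\tau^2-\tfrac13\big[4(1-C)t^4+Yt^2J^2\big]\tau^4+O(\tau^6).
\label{eq:short}
\end{equation}
Here $C$ and $Y>0$ are static spin correlations that depend only on $T/J$. At fixed $T/J$ and small $t\tau$, a larger $J/t$ therefore always slows the hole. In stage (v), by contrast,
\begin{equation}
d_{\rm rms}^2\simeq0.70\,\Big(\frac JT\Big)^{3}\big(G_\parallel^{-1}+G_\perp^{-1}\big)\,\frac Jt\;t\tau .
\end{equation}
This increases with $J/t$ as long as $g$ does not. Under that condition, low-temperature curves for different $J/t$ must cross.

\subsection{Comparison with numerics and experiment}

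For $t/J=2$, Ref.~\cite{Bohrdt} uses the fit $\epsilon=A(\cos2k_x+\cos2k_y)+2B\cos k_x\cos k_y$ with $A=0.25J$ and $B=0.36J$. It gives $|\mathbf v|\le2\sqrt2A+2B\simeq1.43J<c$, in line with (c), and $1/M_\parallel=4A+2B=1.72J$. With $\eta\simeq2.87(T/J)^4$, the relaxation time of the velocity along $\mathbf K$ is
\begin{equation}
\tau_1=\frac{M_\parallel}{\eta G_\parallel}\simeq\frac{0.20}{G_\parallel J}\Big(\frac JT\Big)^4 .
\end{equation}
This equals $52/(G_\parallel J)$ at $T=0.25J$ and $3.2/(G_\parallel J)$ at $T=0.5J$. It drops below the simulated time $7/J$ at $T\simeq0.41\,G_\parallel^{-1/4}J$, which is less than $0.5J$ for every $g$.

Guthardt \emph{et al.}\ find a velocity proportional to $J$ at $T=0.25J$ and deviations from $T=0.5J$ upward \cite{Guthardt}. Magnon drag offers an explanation for this rapid change that does not require the polaron to dissociate. It also accounts for colder holes spreading faster at late times. The comparison is only an order-of-magnitude one: $T=0.5J$ is not asymptotically low, and a cylinder of circumference four is narrower than the thermal magnon wavelength.

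Our derivation uses only symmetry and properties (a)--(c). It therefore carries over to the Hubbard model realized in QGM, with its own $\rho_s$, $c$, $\epsilon$ and $\lambda^\mu$. Equation~\eqref{eq:short} confirms, on the infinite lattice, the sign of the $J/t$ dependence found at early times in Ref.~\cite{Guthardt}. The opposite sign, measured in Ref.~\cite{Ji}, is the one we obtain at late times. We do not resolve the disagreement between those two works at intermediate times, which lie outside both of our expansions.

\section{Summary and Outlook}
\label{sec:sum}

We have derived the long-time dynamics of a single hole in the two-dimensional $t$-$J$ model at low temperature. The ballistic polaron stage is transient and lasts a time proportional to $T^{-4}$, far longer than $1/T$. The hole cloud then comes to rest, and only at a time proportional to $T^{-5}$ does it begin to broaden appreciably. The drag force \eqref{eq:force} and the scaling function \eqref{eq:scaling} are fixed by zero-temperature data. The diffusion tensor \eqref{eq:D} depends on a single polaron parameter, and the bound \eqref{eq:bound} depends on none.

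Several tests are possible. A ground-state calculation with twisted boundary conditions would give $g(t/J)$ and remove the last parameter from Eq.~\eqref{eq:D}. In QGM, the drift of a hole in a weak potential gradient measures the mobility $D/T\propto T^{-4}$ without waiting for stage (v). The regime $T\gtrsim J$, where magnons are no longer well defined, remains open.

\appendix

\section{Symmetry at the band minimum}
\label{app:sym}

Let $T_x$ and $T_y$ be the one-site translations. The N\'eel state is invariant under $X=T_xe^{i\pi S^y}$, under the site-centered inversion $I$, and under the mirror $\Sigma:(x,y)\to(y,x)$. The operator $X$ exchanges the two states of the polaron doublet.

Take $\mathbf K=(\pi/2,\pi/2)$. Since $-\mathbf K$ differs from $\mathbf K$ by a magnetic reciprocal lattice vector, both $I$ and $\Sigma$ map the doublet at $\mathbf K$ to itself. They commute with $S^z$ and so are diagonal. On this doublet $T_x^{-2}=-1$ and $T_yT_x^{-1}=1$, so
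\begin{equation}
IXI^{-1}=T_x^{-2}X=-X,\quad \Sigma X\Sigma^{-1}=T_yT_x^{-1}X=X .
\end{equation}
The two states therefore have opposite inversion parity and equal mirror parity. Equivalently, $\sigma^\pm$ is odd under $I$ and even under $\Sigma$.

The field $W_0$ is even under $I$, and $W_x-W_y$ is odd under $\Sigma$. Neither can multiply $\sigma^-$. Only $W_x+W_y$ remains, which is Eq.~\eqref{eq:valley}. The other minimum follows by a $90^\circ$ rotation.

\section{Size of the corrections}

Thermal magnons have $|\mathbf q|\sim T/c$. Terms with two derivatives in Eq.~\eqref{eq:Hp}, recoil in the energy denominators, and the change of $\lambda^\mu$ during a collision each cost one more power of $|\mathbf q|$. They are of relative order $T/J$ at fixed $t/J$. Processes that need a thermal magnon with energy of order $J$ are exponentially rare.

Each additional soft magnon, real or virtual, multiplies a rate by a factor of order $\chi^{-1}\int d^2q\,(1+2n)/\omega\sim T/\rho_s$. The ultraviolet parts are already contained in $\rho_s$, $c$, $\epsilon$ and $\lambda^\mu$. This counting includes absorption of a single thermally broadened magnon, which is a three-magnon process. There is no resonant enhancement, because the exchanged magnon has frequency $\mathbf v\cdot\Delta\mathbf k$ and is off shell for $|\mathbf v|<c$.

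The integral above has a logarithmic divergence at $\mathbf q\to0$, which reflects the absence of long-range order at $T>0$. A magnon with $\mathbf q\to0$ is a global spin rotation, and such divergences cancel in rotation-invariant quantities \cite{Elitzur,David}, of which the hole density is one. Only local N\'eel order is needed. The correlation length $\xi\propto e^{2\pi\rho_s/T}$ \cite{CHN} exceeds every power-law length in Sec.~\ref{sec:dyn}.

Finally, we treated the magnon gas as being at rest. The quench injects only a finite energy, so it does not heat the infinite system. The polaron does create a backflow, which adds a Stokes mobility of order $1/\nu$ times a logarithm, where $\nu$ is the shear viscosity of the gas. The energy density $T^3/c^2$ and the magnon lifetime $\rho_s^2/T^3$ \cite{Tyc} give $\nu\sim\rho_s^2/c^2$, up to logarithms. Umklapp scattering cuts off the Stokes logarithm at a value of order $J/T$. The resulting correction to $D$ is of order $J$, which is negligible compared with $J^4/T^3$.

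\section{Hole spreading at short times}
\label{app:short}

Related expansions are known for $J=0$ \cite{Carlstrom} and within spin-wave theory \cite{Nielsen}. By spin-flip symmetry, $n^h$ does not depend on the spin of the removed fermion, so all averages below are taken in the undoped thermal state. The Hamiltonian and the initial state are real, so $n^h$ is even in $\tau$. Because the lattice is bipartite, each term of order $\tau^4$ in $d_{\rm rms}^2$ contains either four or two hopping factors.

\emph{Four hops.} Two paths that enclose a plaquette differ by a cyclic permutation of its three spins. Their overlap has real part
\begin{equation}
C=\tfrac14+2\langle\hat{\mathbf S}_{(0,0)}\cdot\hat{\mathbf S}_{(1,0)}\rangle+\langle\hat{\mathbf S}_{(0,0)}\cdot\hat{\mathbf S}_{(1,1)}\rangle .
\end{equation}
In units of $t^4\tau^4$, the contribution to $n^h$ is $\frac14$ at $(2,0)$ and $\frac12(1+C)$ at $(1,1)$. At $(1,0)$ it is $-\frac13(7+2C)$, since seven of the nine three-step paths retrace to the direct hop and two go around a plaquette. Weighting by $|\mathbf x|^2$ and summing over the four equivalent sites of each type gives
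\begin{equation}
4+4(1+C)-\tfrac43(7+2C)=-\tfrac43(1-C).
\end{equation}

\emph{Two hops.} Let $H_0$ be the exchange Hamiltonian with the hole at the origin. A hop to the neighbor $\mathbf j$ changes it to $H_0+J\hat Z$, where
\begin{equation}
\hat Z=\hat{\mathbf S}_{\mathbf j}\cdot\Big(\sum_{\mathbf l}\hat{\mathbf S}_{\mathbf l}-\sum_{\mathbf m}\hat{\mathbf S}_{\mathbf m}\Big).
\end{equation}
Here $\mathbf l$ and $\mathbf m$ run over the other three neighbors of the origin and of $\mathbf j$, respectively, and the displaced spin keeps its label.

For an initial spin state $\psi$, define the unit vectors $\varphi(\tau')=e^{i(H_0+J\hat Z)\tau'}e^{-iH_0\tau'}\psi$. To order $t^2$, the probability of finding the hole at $\mathbf j$ is
\begin{align}
t^2\Big\|\int_0^\tau\!\varphi\,d\tau'\Big\|^2&=t^2\tau^2-\frac{t^2}2\!\iint\!\|\varphi(\tau')-\varphi(\tau'')\|^2d\tau'd\tau''\nonumber\\
&=t^2\tau^2-\tfrac1{12}t^2J^2\|\hat Z\psi\|^2\tau^4+\dots
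\end{align}
Averaging over $\psi$ and summing over the four neighbors gives Eq.~\eqref{eq:short} with $Y=\langle\hat Z^2\rangle$. This is positive at every $T>0$, because a thermal state gives nonzero weight to every local spin state.

\end{document}
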